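# Generalized Modal Satisfiability: The Linear Cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hemaspaandra, Schnoor, and Schnoor classified the complexity of modal satisfiability according to the Boolean operators allowed. For the logics T, S4, and S5 they left open the cases in which these operators generate exclusive-or, with or without the constant 1, and conjectured that they are in P. We settle all of these cases. For T, for S4, and for S5 with at least two modalities, satisfiability is PSPACE-complete, even if exclusive-or is the only Boolean operator and only one of $\Box,\Diamond$ is allowed. For T and bimodal S5, a single variable suffices. For uni-modal S5 the problem is NP-complete for circuits, but ⊕L-complete, and hence in P, for formulas. This completes the classification of satisfiability and validity for the three logics, and refutes the conjecture unless P = PSPACE.

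## 1 Introduction

Satisfiability is PSPACE-complete for the modal logics K, T, and S4, and NP-complete for S5 [Lad77]. With two modalities, S5 becomes PSPACE-complete as well [HM92]. To locate the source of this hardness, one can restrict the Boolean operators that formulas may use. Post's lattice [Pos41] makes it possible to treat all such restrictions at once, as Lewis did for propositional logic [Lew79].

Hemaspaandra, Schnoor, and Schnoor [HSS10] carried out this program for modal formulas and modal circuits. Their classification is complete for K and KD. For T, S4, and S5 it omits the two clones of linear functions generated by $\{\oplus,1\}$ and by $\{\oplus\}$. For K and KD they solve these cases in polynomial time with a normal form, and they conjecture polynomial time for the other three logics. To our knowledge the question has remained open; see [BCGM26] for a recent survey of the area. Exclusive-or is also left open in the analogous classifications for temporal logic [BSS+09] and hybrid logic [MMS+10].

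We determine the complexity of every omitted case. Each entry of the following table is a completeness result. It holds for both linear clones and for every nonempty choice among $\Box$ and $\Diamond$.

| Logic | Formulas | Circuits |
|---|---|---|
| T, S4 | PSPACE | PSPACE |
| S5, at least two modalities | PSPACE | PSPACE |
| S5, one modality | ⊕L | NP |

The main difficulty is that a linear formula has no conjunction with which to collect constraints. However, the exclusive-or of mutually exclusive formulas is their disjunction, and reflexive frames supply many such formulas. We divide a model into disjoint levels and describe, for each level, the worlds that violate a constraint. The exclusive-or of these descriptions defines the set of all violations, and one further step forbids them.

The levels encode the evaluation tree of a quantified Boolean formula, as in Ladner's proof [Lad77]. Replacing variables by formulas that recognize attached submodels is a technique of Halpern [Hal95], developed further in [CR03, RS19]. Those papers prove hardness of one-variable fragments with all Boolean operators available. Our Theorem 3.7 strengthens their results for reflexive and for reflexive symmetric frames to formulas that use only exclusive-or. Hardness for other restricted modal languages is shown in [Hem01] and, in the presence of global axioms, in [MS11]. There, conjunction is supplied by the language or by the set of axioms. Our gap between formulas and circuits resembles a result on the group $A_4$, whose equivalence problem is in P but becomes coNP-complete when the commutator is added [HS12].

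Section 2 fixes notation and states the results we take from [HSS10]. Section 3 presents and proves the classification of satisfiability. Section 4 transfers it to validity, and Section 5 lists remaining questions.

## 2 Preliminaries

### 2.1 Modal Logic

We use standard Kripke semantics [BRV01], and say that a world *sees* its successors. T, S4, and S5 denote the classes of frames whose relation is reflexive, a preorder, and an equivalence relation, respectively. With $k$ modalities, each of the $k$ relations must have the stated property. We use two standard facts. Every S4-satisfiable formula has a finite S4-model. Every satisfiable formula of uni-modal S5 has a *universal* model, in which every world sees every world.

When a model is fixed, we identify a formula with the set of worlds where it holds. We write $+$ for $\oplus$, so that $+$ is symmetric difference. An empty sum stands for $p+p$. Thus $\alpha+\beta=\alpha\cup\beta$ if $\alpha$ and $\beta$ are disjoint, and $\alpha+\beta=\alpha\setminus\beta$ if $\beta\subseteq\alpha$. Since $\Diamond$ distributes over unions,

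$$\Diamond^j(\alpha+\beta)+\Diamond^j\alpha=\Diamond^j\beta\setminus\Diamond^j\alpha\qquad\text{if }\alpha\cap\beta=\emptyset. \tag{1}$$

Throughout, $O$ is a fixed one of the operators $\Box,\Diamond$. An *$O$-formula* is built from variables with $+$ and $O$ alone. For formulas $\psi,\alpha$ put
$$\kappa_\psi(\alpha)=O(\psi+\alpha)+O\psi .$$
Note that $\alpha$ occurs only once in this formula.

**Lemma 2.1.** *Let $X$ be a set of worlds that is closed under successors.*

1. *If $\alpha$ is false throughout $X$, then so is $\kappa_\psi(\alpha)$.*
2. *Suppose that every world of $X$ sees every world of $X$, and that $\alpha$ is true throughout $X$. Then $\kappa_\psi(\alpha)$ holds at a world of $X$ if and only if $\psi$ is constant on $X$.*

*Proof.* In the first case the two summands agree on $X$. In the second case $\kappa_\psi(\alpha)$ agrees on $X$ with $O\neg\psi+O\psi$. For either choice of $O$, exactly one of these two summands is true if and only if $\psi$ is constant on $X$. ∎

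### 2.2 Problem Definitions

We use the notation of [HSS10]. Let $B$ be a finite set of Boolean functions, $\emptyset\ne M\subseteq\{\Box,\Diamond\}$, $k\ge1$, and $\mathcal F$ a class of frames. Then $\mathcal F\text{-FSAT}^k_M(B)$ is the set of $\mathcal F$-satisfiable formulas built from variables, functions in $B$, and the operators of $M$ for $k$ modalities. The problem $\mathcal F\text{-CSAT}^k_M(B)$ is defined in the same way for circuits, in which subformulas may be shared. The validity problems are called FTAUT and CTAUT.

Lower bounds pass from formulas to circuits and to larger $M$. For T, S4, and S5 they also pass to larger $k$, since unused modalities can be interpreted by the identity relation.

⊕L is the class of languages decided by the parity of the number of accepting paths of a nondeterministic logspace machine. It is contained in P and closed under logspace Turing reductions [HRV00]. Solvability of linear systems over GF(2) is complete for it [BDHM92].

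### 2.3 Clones and Post's Lattice

We write $[B]$ for the clone generated by $B$. The clones $\mathrm R_0$, $\mathrm R_1$, $\mathrm D$, $\mathrm M$, and $\mathrm N$ consist of the 0-reproducing, 1-reproducing, self-dual, monotone, and essentially at most unary functions, respectively. Further,
$$\mathrm S_1=[x\wedge\neg y],\quad \mathrm S_0=[x\to y],\quad \mathrm L=[\oplus,1],\quad \mathrm L_0=[\oplus],\quad \mathrm L_1=[\leftrightarrow].$$

**Theorem 2.2 ([HSS10, Section 3]).** *Let $\mathcal F\in\{\mathrm T,\mathrm{S4},\mathrm{S5}\}$, and let $B,M,k$ be as above.*

1. *$\mathcal F\text{-CSAT}^k_M(B)$ is in PSPACE, and $\mathrm{S5}\text{-CSAT}^1_M(B)$ is in NP.*
2. *If $B$ is contained in one of $\mathrm R_1,\mathrm D,\mathrm N,\mathrm M$, then $\mathcal F\text{-CSAT}^k_M(B)$ is in P.*
3. *If $\mathrm S_1\subseteq[B]$, then $\mathcal F\text{-FSAT}^k_M(B)$ is PSPACE-hard, except that for $\mathcal F=\mathrm{S5}$ and $k=1$ it is NP-hard.*
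4. *If neither 2 nor 3 applies, then $[B]\in\{\mathrm L,\mathrm L_0\}$.*

In the last case the choice of base does not matter, even for formulas.

**Lemma 2.3.** *If $[B]\in\{\mathrm L,\mathrm L_0\}$, then*
$$\mathcal F\text{-FSAT}^k_M(\oplus)\le^{\log}_m\mathcal F\text{-FSAT}^k_M(B)\le^{\log}_m\mathcal F\text{-FSAT}^k_\Box(\oplus,0,1).$$
*The first reduction also works for circuits, and it introduces no variable other than $p$.*

*Proof.* Fix a $B$-formula $z$ in the variable $p$ that is equivalent to $0$. Since $B\not\subseteq\mathrm N$, some function in $B$ depends on at least two arguments. Substituting $z$ for all but two such arguments gives a $B$-formula $g(x,y)\equiv x+y+c$, where $c$ is a constant. Then $g(g(x,y),z)$ is equivalent to $x+y$ and contains $x$ and $y$ once each. Replacing every $+$ by this formula is the first reduction.

For the second, write each function in $B$ as the sum of a constant and some of its arguments, and replace $\Diamond_i\alpha$ by $1+\Box_i(1+\alpha)$. ∎

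## 3 The Satisfiability Problem

We first state the complete classifications. In both theorems $B$ is a finite set of Boolean functions, $\emptyset\ne M\subseteq\{\Box,\Diamond\}$, and $k\ge1$. For T and S4 there is a dichotomy.

**Theorem 3.1.** *Let $\mathcal F\in\{\mathrm T,\mathrm{S4}\}$.*

- *If $B$ is contained in one of $\mathrm R_1,\mathrm D,\mathrm N,\mathrm M$, then $\mathcal F\text{-FSAT}^k_M(B)$ and $\mathcal F\text{-CSAT}^k_M(B)$ are in P (Theorem 2.2).*
- *Otherwise both problems are PSPACE-complete (Theorem 2.2, Corollary 3.9, Theorem 3.10).*

For S5 the answer also depends on the number of modalities and on the representation.

**Theorem 3.2.** *The following hold for $\mathrm{S5}\text{-FSAT}^k_M(B)$ and $\mathrm{S5}\text{-CSAT}^k_M(B)$.*

- *If $B$ is contained in one of $\mathrm R_1,\mathrm D,\mathrm N,\mathrm M$, then both are in P (Theorem 2.2).*
- *If not, and $k\ge2$, then both are PSPACE-complete (Theorem 2.2, Corollary 3.9).*
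- *If $k=1$ and $\mathrm S_1\subseteq[B]$, then both are NP-complete (Theorem 2.2).*
- *In the remaining case, $k=1$ and $[B]\in\{\mathrm L,\mathrm L_0\}$. Then the circuit problem is NP-complete and the formula problem is ⊕L-complete (Theorems 3.12 and 3.13).*

For K and KD, formulas and circuits always give polynomial-time equivalent problems [HSS10]. Here there is one exception.

**Corollary 3.3.** *For T, S4, and S5, the formula and circuit problems are polynomial-time equivalent, except for S5 with $k=1$ and $[B]\in\{\mathrm L,\mathrm L_0\}$. In that case they are equivalent if and only if P = NP.*

By Theorem 2.2 and Lemma 2.3, it suffices to prove the new lower bounds for $B=\{\oplus\}$ and $M=\{O\}$, and the new upper bound for $B=\{\oplus,0,1\}$ and $M=\{\Box\}$.

### 3.1 A General Reduction Scheme

Both PSPACE-hardness proofs start from a quantified Boolean formula
$$\Phi=Q_1y_1\dots Q_ny_n\,(C_1\wedge\dots\wedge C_m),\qquad n,m\ge1,$$
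where the clauses $C_j$ are sets of literals. Deciding whether $\Phi$ is true is PSPACE-complete [Sto77]. Let $\mathit{Lit}$ be the set of the $2n$ literals, and let $d=n+m$.

**Definition 3.4.** A *layering* consists of pairwise disjoint sets $W_0,\dots,W_d$, a *child* relation leading from each $W_{i-1}$ to $W_i$, and a set $\lambda(w)\subseteq\mathit{Lit}$ for each element $w$. We require $\lambda(v)\subseteq\lambda(w)$ whenever $v$ is a child of $w$. An element $w$ *avoids* the literals outside $\lambda(w)$.

For $1\le i\le d$, an element of $W_{i-1}$ is *faulty* if it violates the applicable one of the following conditions.

- If $i\le n$ and $Q_i=\exists$: it has a child that avoids $y_i$ or a child that avoids $\neg y_i$.
- If $i\le n$ and $Q_i=\forall$: it has a child that avoids $y_i$ and a child that avoids $\neg y_i$.
- If $i=n+j$ with $j\ge1$: it has a child $v$ with $\lambda(v)\cap C_j\ne\emptyset$.

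Elements of $W_d$ are never faulty.

**Lemma 3.5.**

1. *If a layering has an element $w\in W_0$ from which no faulty element is reachable in zero or more child steps, then $\Phi$ is true.*
2. *If $\Phi$ is true, then there is a layering without faulty elements that is a finite tree, with $W_i$ the set of nodes of depth $i$. All its leaves have depth $d$ and nonempty $\lambda$, and $\lambda(w)$ is the union of $\lambda$ over the leaves below $w$.*

*Proof.* 1. Consider only elements reachable from $w$. Say that an assignment $\sigma$ to $y_1,\dots,y_i$ *fits* $v\in W_i$ if $v$ avoids every literal that $\sigma$ makes false. We show by downward induction on $i\le n$ that if $\sigma$ fits some element, then substituting $\sigma$ into $\Phi$ leaves a true formula. The case $i=0$ is the claim.

Let $i=n$, and let $\sigma$ fit $v$. Every element outside $W_d$ has a child, so a chain of children leads from $v$ to $W_d$. Its member in $W_{n+j-1}$ has a child whose $\lambda$ meets $C_j$. Hence $\lambda(v)$ meets $C_j$, and $\sigma$ satisfies $C_j$.

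Let $i<n$, and let $\sigma$ fit $v$. The extension of $\sigma$ by $y_{i+1}=0$ fits every child of $v$ that avoids $y_{i+1}$. The extension by $y_{i+1}=1$ fits every child that avoids $\neg y_{i+1}$. Since $v$ is not faulty, the children required by $Q_{i+1}$ exist.

2. Take the depth-$n$ tree of assignments given by a winning strategy of the existential player, and extend each branch by a path of $m$ edges. Label each leaf with the literals that are true on its branch, and define $\lambda$ on inner nodes by taking unions. The conditions of Definition 3.4 hold by construction. ∎

The next lemma shows that two kinds of formulas suffice to define the faulty worlds by exclusive-or.

**Lemma 3.6.** *Suppose that a layering is defined on worlds of a model, and that there are formulas $Z_i(A)$ and $Y_i(\alpha)$ such that*
$$\begin{aligned}
Z_i(A)&=\{w\in W_i:\lambda(w)\cap A=\emptyset\}&&\text{for }A\subseteq\mathit{Lit},\\
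Y_i(\alpha)&=\{w\in W_i: w\text{ has no child in }\alpha\}&&\text{for }i<d\text{ and }\alpha\subseteq W_{i+1}.
\end{aligned}$$
*For $1\le i\le n$ put $\gamma_i=Z_i(\{y_i\})+Z_i(\{\neg y_i\})+Z_i(\{y_i,\neg y_i\})$. For $1\le i\le d$ put*
$$e_{i-1}=\begin{cases}
Y_{i-1}(\gamma_i)&\text{if }i\le n,\ Q_i=\exists,\\
Y_{i-1}(Z_i(\{y_i\}))+Y_{i-1}(Z_i(\{\neg y_i\}))+Y_{i-1}(\gamma_i)&\text{if }i\le n,\ Q_i=\forall,\\
Y_{i-1}(Z_i(\emptyset)+Z_i(C_{i-n}))&\text{if }i>n.
\end{cases}$$
*Then $e_i$ is the set of faulty worlds in $W_i$, and $e=e_0+\dots+e_{d-1}$ is the set of all faulty worlds.*

*Proof.* We use the identity $X\cup X'=X+X'+(X\cap X')$. It gives $\gamma_i=Z_i(\{y_i\})\cup Z_i(\{\neg y_i\})$, which settles the existential case. Since $Y_{i-1}(\alpha)\cap Y_{i-1}(\beta)=Y_{i-1}(\alpha\cup\beta)$, it also settles the universal case. In the third case, the argument of $Y_{i-1}$ is the set of worlds in $W_i$ whose $\lambda$ meets $C_{i-n}$. Finally, the $e_i$ lie in distinct levels, so their sum is their union. ∎

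### 3.2 PSPACE-completeness

We begin with reflexive frames. Our models will also be symmetric, which lets us derive the result for bimodal S5.

**Theorem 3.7.** *From $\Phi$ one can compute in logarithmic space an $O$-formula $\varphi$ in the single variable $p$ with the following properties.*

1. *If $\varphi$ has a reflexive model, then $\Phi$ is true.*
2. *If $\Phi$ is true, then $\varphi$ has a finite reflexive and symmetric model.*

In a reflexive model, the *ground* is the set of worlds where $p$ is true if $O=\Diamond$, and the set where $p$ is false if $O=\Box$. The *height* of a world is the length of a shortest path to the ground, or $\infty$ if there is none. One step lowers the height by at most one.

A *child* of a world of finite height is a successor whose height is smaller by one. A *descendant* is a world reached in zero or more child steps. Every world of finite positive height has a child.

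Put $\pi_i=O^ip$ and define the following $O$-formulas.
$$\begin{aligned}
H_i&=\pi_{i-1}+\pi_i&&(i\ge1),\\
\mathrm{Ex}_{i,j}(\alpha)&=O^{j-i}(\pi_{i-1}+\alpha)+\pi_{j-1}&&(1\le i\le j),\\
\mathrm{All}_{i,j}(\alpha)&=H_j+\mathrm{Ex}_{i,j}(H_i+\alpha)&&(1\le i\le j),\\
\mathrm{No}_{i,j}(\alpha)&=O^j(\pi_i+\alpha)+O^j(\pi_{i-1}+\alpha)&&(i,j\ge1).
\end{aligned}$$

**Lemma 3.8.** *The following hold in every reflexive model.*

1. *$H_i$ is the set of worlds of height $i$.*
2. *Let $\alpha\subseteq H_i$. Then $\mathrm{Ex}_{i,j}(\alpha)$ is the set of worlds of height $j$ with a descendant in $\alpha$. Moreover, $\mathrm{All}_{i,j}(\alpha)$ is the set of worlds of height $j$ all of whose descendants of height $i$ lie in $\alpha$.*
3. *If every world in $\alpha$ has height greater than $i$, then $\mathrm{No}_{i,j}(\alpha)=H_{i+j}\setminus\Diamond^j\alpha$.*

*Proof.* Let $N_i$ be the set of worlds of height at most $i$. By reflexivity, $\Diamond^jN_i=N_{i+j}$. Let $c=0$ if $O=\Diamond$, and $c=1$ if $O=\Box$. Then
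$$\pi_i=N_i+c\qquad\text{and}\qquad O^j(\pi_i+\alpha)=\Diamond^j(N_i+\alpha)+c .$$
Each of $H$, Ex, and No has two summands of these forms, so $c$ cancels. In particular $H_i=N_{i-1}+N_i$, which is the first claim.

For the second claim, (1) gives $\mathrm{Ex}_{i,j}(\alpha)=\Diamond^{j-i}\alpha\setminus N_{j-1}$. A path of length $j-i$ from height at least $j$ to height $i$ must start at height $j$ and consist of child steps. This proves the statement about Ex. The statement about All follows by taking complements inside $H_i$ and $H_j$.

Under the third hypothesis,
$$\mathrm{No}_{i,j}(\alpha)=(N_{i+j}\cup\Diamond^j\alpha)+(N_{i+j-1}\cup\Diamond^j\alpha)=H_{i+j}\setminus\Diamond^j\alpha.\qquad∎$$

*Proof of Theorem 3.7.* We first define a marker for each literal. Call a world of height 3 a *spur* if it sees no world of height 4. By Lemma 3.8,
$$a=\mathrm{No}_{1,1}(\mathrm{No}_{2,1}(H_4))$$
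is the set of worlds of height 2 that see no spur. Let $h=2n+2$, and enumerate the literals as $\ell_2,\dots,\ell_{h-1}$. Put
$$X_j=\mathrm{Ex}_{j,h}(\mathrm{All}_{2,j}(a))\quad(2\le j\le h),\qquad \mu_{\ell_j}=X_j+X_{j+1}\quad(2\le j<h).$$
A world in $\mathrm{All}_{2,j+1}(a)$ has a child, and this child lies in $\mathrm{All}_{2,j}(a)$. Hence $X_2\supseteq X_3\supseteq\dots\supseteq X_h$. It follows that the markers $\mu_\ell$ are pairwise disjoint subsets of $H_h$ in every reflexive model.

Let $q=h+1+d$. Every reflexive model carries a layering with $W_i=H_{q-i}$, the child relation defined above, and
$$\lambda(w)=\{\ell: w\text{ has a descendant in }\mu_\ell\}.$$
By Lemma 3.8, the formulas
$$Z_i(A)=H_{q-i}+\mathrm{Ex}_{h,q-i}\Big(\sum_{\ell\in A}\mu_\ell\Big),\qquad Y_i(\alpha)=H_{q-i}+\mathrm{Ex}_{q-i-1,q-i}(\alpha)$$
satisfy the hypotheses of Lemma 3.6. Let $e$ be the formula from that lemma, and put
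$$\varphi=\mathrm{No}_{1,q-1}(e).$$
All faulty worlds have height greater than 1, so $\varphi=W_0\setminus\Diamond^{q-1}e$.

In $\varphi$, the operators Ex, All, and No are nested to a depth that does not depend on $\Phi$, and each uses its argument at most twice. All indices and the lengths of all sums are $\mathcal O(n+m)$. So $\varphi$ has polynomial size and can be written with a constant number of counters.

For property 1, suppose that $\varphi$ holds at $w$. Then $w\in W_0$, and by reflexivity no faulty world lies within $q-1\ge d$ steps of $w$. By Lemma 3.5, $\Phi$ is true.

For property 2, take the tree from Lemma 3.5. Give its nodes of depth $i$ the *rank* $q-i$, so that the leaves have rank $h+1$. For each leaf $w$ and each $\ell_j\in\lambda(w)$, attach a new gadget as follows.

- A path leads from $w$ through nodes of ranks $h,h-1,\dots,j+1$. We call its node of rank $h$ the *top* of the gadget.
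- From the node of rank $j+1$, two separate paths continue through ranks $j,j-1,\dots,0$.
- On the second of these paths, the node of rank 2 receives one extra neighbor, of rank 3.

Take the reflexive and symmetric closure of this graph, and choose $p$ so that the ground is the set of nodes of rank 0. Every edge between distinct nodes changes the rank by one, and every node of positive rank has a neighbor of smaller rank. Hence height equals rank.

The spurs are exactly the extra neighbors. So in each gadget, $a$ holds at the node of height 2 on the first path and fails at the one on the second path.

Consider the top of a gadget for $\ell_j$. Its descendant of height $j$ on the first path shows that it lies in $X_j$. Its only descendant of height $j+1$ is the branching node, which has a descendant of height 2 outside $a$. So the top is not in $X_{j+1}$. It therefore lies in $\mu_{\ell_j}$, and by disjointness in no other marker.

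Since $h\ge4$, the tops are the only worlds of height $h$, and the tree nodes are the only worlds of greater height. The layering of this model is thus the given tree, with the same $\lambda$. Hence $e$ is empty, and $\varphi$ holds at the root. ∎

For bimodal S5 we simulate one relation by alternating two equivalence relations, an idea that goes back to [HM92].

**Corollary 3.9.** *$\mathrm T\text{-FSAT}^1_O(\oplus)$ and $\mathrm{S5}\text{-FSAT}^2_O(\oplus)$ are PSPACE-hard, even for formulas with one variable.*

*Proof.* For T this is immediate from Theorem 3.7. For S5, obtain $\varphi'$ from $\varphi$ by replacing each $O$ with $O_1O_2O_1$. An S5-model of $\varphi'$ with relations $R_1,R_2$ yields a model of $\varphi$ with the reflexive relation $R_1\circ R_2\circ R_1$. So if $\varphi'$ is satisfiable, then $\Phi$ is true.

Conversely, let $\varphi$ have a model with a reflexive and symmetric relation $R$. Take the pairs $(u,v)\in R$ as new worlds, and give $(u,v)$ the valuation of $u$. Let $R_1$ relate pairs with the same first component, and let $R_2$ be the equivalence relation with classes $\{(u,v),(v,u)\}$. Then $R_1\circ R_2\circ R_1$ relates $(u,v)$ to $(u',v')$ if and only if $uRu'$. By induction, the translation of a formula holds at $(u,v)$ if and only if the formula holds at $u$. So $\varphi'$ is satisfiable. ∎

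In a transitive frame every finite height is 0 or 1, so S4 requires different levels.

**Theorem 3.10.** *$\mathrm{S4}\text{-FSAT}^1_O(\oplus)$ is PSPACE-hard.*

We use the formula $\tau=Ot$, for a variable $t$, in place of the constant 1. This is a modal variant of a trick of Lewis [Lew79]. Define
$$\langle\alpha\rangle=\begin{cases}\Diamond\alpha&\text{if }O=\Diamond,\\ \tau+\Box(\tau+\alpha)&\text{if }O=\Box.\end{cases}$$
In every S4-model we have $O\tau=\tau$, and therefore
$$\langle\alpha\rangle=\tau\cap\Diamond\alpha\qquad\text{whenever }\alpha\subseteq\tau. \tag{2}$$
For further variables $x_1,\dots,x_r$ and $1\le j\le r$, put
$$\chi_0=\tau,\qquad \chi_j=\kappa_{x_j}(\chi_{j-1}),\qquad \theta_j=\chi_{j-1}+\chi_j,\qquad \nu_j=\tau+\big\langle\tau+\langle\theta_j\rangle\big\rangle .$$
These are $O$-formulas of size $\mathcal O(r)$. The $\nu_j$ will serve as markers. A *final cluster* is a nonempty set $X$ of worlds such that the successor set of each of its members is $X$.

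**Lemma 3.11.** *The following hold in every finite S4-model.*

1. *$\nu_j\subseteq\tau$, and every successor in $\tau$ of a world in $\nu_j$ lies in $\nu_j$.*
2. *The sets $\nu_1,\dots,\nu_r$ are pairwise disjoint.*
3. *Suppose that $t$ is true everywhere, and that $X$ is a final cluster on which $x_j$ is the only nonconstant variable among $x_1,\dots,x_r$. Then $X\subseteq\nu_j$.*

*Proof.* By Lemma 2.1(1) and induction, all $\chi_i$ are false on any successor-closed set on which $\tau$ is false. We first show that
$$\nu_j=\{w\in\tau:\text{ every successor of $w$ in $\tau$ sees a world in }\tau\cap\theta_j\}. \tag{3}$$

Let $O=\Diamond$. The complement of $\tau$ is closed under successors, so all $\chi_i$ and $\theta_j$ are contained in $\tau$. Now (3) follows from (2).

Let $O=\Box$. Then $\nu_j=\Box(\tau+\beta)$, where $\beta=\Box(\tau+\theta_j)$. Let $w\in\nu_j$, and suppose that $w\notin\tau$. Then $w\in\beta$, so both $\beta$ and $\tau+\beta$ hold at all successors of $w$. Thus $\tau$ is false at all of them, and so is $\theta_j$. In particular $\tau+\theta_j$ is false at $w$, which contradicts $w\in\beta$. Hence $\nu_j\subseteq\tau$. The set $\tau$ is closed under successors, and on it $\nu_j$ agrees with $\Box\Diamond\theta_j$. This proves (3).

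Claim 1 follows from (3) and transitivity.

For claim 2, let $w\in\tau$. Among the successors of $w$ in $\tau$, choose a world $v$ with the fewest successors. Then every successor of $v$ in $\tau$ has the same successors as $v$. Each $\chi_i$ is a sum of formulas beginning with $O$, so it has the same value at all these worlds as at $v$. By (3), $w\in\nu_j$ therefore implies $v\in\theta_j$.

Now suppose that $\chi_{i-1}$ is false at $v$. Then it is false at all successors of $v$ in $\tau$. Successors of $v$ outside $\tau$ exist only if $O=\Diamond$, and then $\chi_{i-1}$ is false there as well. By Lemma 2.1(1), $\chi_i$ is false at $v$. So the truth values of $\chi_0,\dots,\chi_r$ at $v$ are nonincreasing, and at most one $\theta_j$ holds at $v$. Thus $w$ lies in at most one $\nu_j$.

For claim 3, Lemma 2.1 shows that $\chi_0,\dots,\chi_{j-1}$ are true on $X$ and $\chi_j$ is false on $X$. So $X\subseteq\theta_j$, and (3) applies. ∎

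*Proof of Theorem 3.10.* Let $r=d+1+2n$. Rename the markers $\nu_1,\dots,\nu_r$ as $s_0,\dots,s_d$ and $\mu_\ell$ for $\ell\in\mathit{Lit}$. Put $S_i=s_0+\dots+s_{i-1}$. In a finite S4-model, define
$$W_i=(\tau\cap\Diamond s_i)\setminus(s_i\cup\Diamond S_i),\qquad \lambda(w)=\{\ell: w\in\Diamond\mu_\ell\}.$$
The children of $w\in W_i$ are its successors in $W_{i+1}$. The $W_i$ are pairwise disjoint, and by transitivity $\lambda$ does not grow along an edge. So this is a layering.

For $0\le i\le d$ put
$$V_i(\alpha)=\langle S_{i+1}+\alpha\rangle+\langle S_i+\alpha\rangle+s_i .$$
Suppose that $\alpha\subseteq\tau$ is disjoint from $S_{i+1}$. By (1), (2), and the disjointness of the markers, the first two summands add up to $(\tau\cap\Diamond s_i)\setminus(\Diamond S_i\cup\Diamond\alpha)$. This set contains $s_i$, because a world in $s_i$ sees itself and, by Lemma 3.11(1), sees no world of $\tau\setminus s_i$. Hence
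$$V_i(\alpha)=W_i\setminus\Diamond\alpha .$$

The assumption on $\alpha$ holds for every sum of markers $\mu_\ell$. It also holds for every subset of $W_{i+1}$, since $S_{i+1}\subseteq\Diamond S_{i+1}$ by reflexivity. Therefore
$$Z_i(A)=V_i\Big(\sum_{\ell\in A}\mu_\ell\Big),\qquad Y_i(\alpha)=V_i(\alpha)$$
satisfy the hypotheses of Lemma 3.6. With $e_i$ and $e$ as in that lemma, put
$$\varphi=\langle Z_0(\emptyset)+e_1+\dots+e_{d-1}\rangle+\langle e\rangle .$$
Since $e_0\subseteq W_0=Z_0(\emptyset)$, the first argument defines $W_0\cup e$. By (2),
$$\varphi=(\tau\cap\Diamond W_0)\setminus\Diamond e .$$
The operators $V_i$ are nested to depth two, so $\varphi$ has polynomial size and is computable in logarithmic space.

Suppose that $\varphi$ is S4-satisfiable. Then it holds at a world of a finite S4-model. This world sees some $w\in W_0$ and sees no faulty world. By transitivity, no faulty world is reachable from $w$. By Lemma 3.5, $\Phi$ is true.

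Conversely, suppose that $\Phi$ is true, and take the tree from Lemma 3.5 with its edges directed towards the leaves. For each $j\le r$, add a final cluster of two new worlds. Make $x_j$ true at one of these two worlds and false everywhere else, and make $t$ true everywhere. Add edges from each tree node of depth $i$ to the cluster for $s_i$, and from each leaf $w$ to the clusters for $\mu_\ell$ with $\ell\in\lambda(w)$. Take the reflexive and transitive closure.

By Lemma 3.11, each cluster lies in its own marker and in no other. Each tree node sees the cluster for $s_d$ and the cluster for some $\mu_\ell$. By parts 1 and 2 of Lemma 3.11, it therefore lies in no marker.

It follows that a tree node of depth $i$ sees $s_j$ exactly when $j\ge i$, so it lies in $W_i$. No cluster world lies in any $W_i$. The layering of the model is thus the given tree, with the same children and the same $\lambda$. Hence $e$ is empty, and $\varphi$ holds at the root. ∎

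### 3.3 NP-completeness

In a universal model, $\kappa_x$ multiplies a constant formula by the truth value of the statement that $x$ is constant. A circuit can iterate this operation while reusing intermediate results.

**Theorem 3.12.** *$\mathrm{S5}\text{-CSAT}^1_O(\oplus)$ is NP-hard.*

*Proof.* We reduce from 3SAT. Let $C_1,\dots,C_m$ be clauses with three literals each, and let $t$ be a new variable. A universal model determines an assignment $\sigma$, where $\sigma(x)=1$ if and only if $x$ is constant in the model. Every assignment arises in this way from a model with two worlds in which $t$ is true everywhere.

For a variable $x$ put
$$\alpha*x=\kappa_x(\alpha),\qquad \alpha*\neg x=\alpha+\kappa_x(\alpha).$$
By Lemma 2.1, if $\alpha$ is constant in the model and $\ell$ is a literal, then $\alpha*\ell$ is constant with value $\alpha\wedge\sigma(\ell)$.

Let $g_0=Ot$. If the complements of the literals of $C_j$ are $\ell_1,\ell_2,\ell_3$, let
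$$g_j=g_{j-1}+\big(((g_{j-1}*\ell_1)*\ell_2)*\ell_3\big).$$
Then $g_j$ is constant with value $g_{j-1}\wedge\sigma(C_j)$. So $g_m$ is satisfiable if and only if the clauses have a common satisfying assignment. Each clause adds a bounded number of gates to the circuit. ∎

### 3.4 Polynomial Time

A formula cannot reuse intermediate results, and it expands into only linearly many products. The independence of these products is proved by choosing a minimal one, as in the analysis of K and KD in [HSS10].

**Theorem 3.13.** *$\mathrm{S5}\text{-FSAT}^1_\Box(\oplus,0,1)$ is in ⊕L, and $\mathrm{S5}\text{-FSAT}^1_O(\oplus)$ is ⊕L-hard.*

*Proof.* Let $\varphi$ be a formula over $\oplus,0,1,\Box$ in the variables $x_1,\dots,x_r$. Regard the valuation at a world as a point of $\mathrm{GF}(2)^r$. Given a universal model and a vector space $U$ of linear forms, let $\Delta(U)=1$ if every form in $U$ is constant in the model, and $\Delta(U)=0$ otherwise. Then $\Delta(U)\Delta(U')=\Delta(U+U')$.

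For a subformula $\psi$, let $u_\psi$ be the linear form obtained by adding the variable occurrences of $\psi$ that lie outside all boxes of $\psi$. The formula $\psi+u_\psi$ is constant in the model. If $u_\psi$ is constant, then so is $\psi$, and $\Box\psi=\psi$. Otherwise $\psi$ is not constant, and $\Box\psi=0$. In both cases
$$\Box\psi=\Delta(\operatorname{span}u_\psi)\cdot\psi .$$

For each leaf $z$ of the syntax tree of $\varphi$, let $U_z$ be the span of the forms $u_\psi$ for the subformulas $\Box\psi$ above $z$. Induction on $\varphi$ gives
$$\varphi=\sum_z\Delta(U_z)\cdot z=\sum_U\Delta(U)\cdot f_U,\qquad\text{where } f_U=\sum_{z:\,U_z=U}z .$$
Here a leaf stands for its label, so each $f_U$ is a polynomial of degree at most one.

We claim that $\varphi$ is satisfiable if and only if some $f_U$ is nonzero. The condition is clearly necessary. For the converse, choose $U$ minimal under inclusion with $f_U\ne0$, and choose a point $b$ with $f_U(b)=1$. Consider the universal model whose worlds are the points of $b+U^\perp$. A linear form is constant on this set exactly when it belongs to $U$. So $\Delta(U')=1$ exactly when $U'\subseteq U$. By minimality, $\varphi$ has the value $f_U(b)=1$ at $b$. This proves the claim.

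Thus $\varphi$ is satisfiable if and only if there is a leaf $z$, not labeled 0, such that an odd number of leaves $z'$ have the same label as $z$ and satisfy $U_{z'}=U_z$. Generators of each $U_z$ are computable in logarithmic space, and equality of spans reduces to solvability of linear systems. So a logspace machine with a ⊕L oracle can test this condition, and the problem is in ⊕L.

For hardness, we reduce from the question whether a linear form $u$ lies outside the span of given forms $u_1,\dots,u_m$. This is the complement of solvability of linear systems, and hence ⊕L-complete. With a new variable $t$, put
$$\alpha=\kappa_{u_1}(\cdots\kappa_{u_m}(Ot)\cdots).$$
By Lemma 2.1, the formula $\alpha+\kappa_u(\alpha)$ holds in a universal model exactly when $Ot$ holds, all $u_i$ are constant, and $u$ is not constant. This is impossible if $u$ lies in the span. Otherwise there is a point $b$ with $u(b)=1$ and $u_i(b)=0$ for all $i$. The two worlds $0$ and $b$, with $t$ true at both, then form a model. ∎

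This completes the proofs of Theorems 3.1 and 3.2.

## 4 The Validity Problem

By [HSS10, Section 4], validity for $B$ and $M$ is logspace equivalent to unsatisfiability for the dual functions and the dual modal operators. This holds for both formulas and circuits. Duality exchanges $\mathrm R_1$ with $\mathrm R_0$, $\mathrm S_1$ with $\mathrm S_0$, and $\mathrm L_0$ with $\mathrm L_1$. It fixes $\mathrm D,\mathrm N,\mathrm M$, and $\mathrm L$. Since PSPACE and ⊕L are closed under complement, Theorems 3.1 and 3.2 give the following classification.

**Corollary 4.1.** *Let $\mathcal F\in\{\mathrm T,\mathrm{S4},\mathrm{S5}\}$. If $B$ is contained in one of $\mathrm R_0,\mathrm D,\mathrm N,\mathrm M$, then $\mathcal F\text{-FTAUT}^k_M(B)$ and $\mathcal F\text{-CTAUT}^k_M(B)$ are in P. For all other $B$ the following hold.*

- *If $\mathcal F\ne\mathrm{S5}$ or $k\ge2$, then both problems are PSPACE-complete.*
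- *If $\mathcal F=\mathrm{S5}$ and $k=1$, then the circuit problem is coNP-complete. The formula problem is coNP-complete if $\mathrm S_0\subseteq[B]$, and ⊕L-complete in the remaining cases $[B]\in\{\mathrm L,\mathrm L_1\}$.*

In particular, validity in T and in S4 is PSPACE-complete for formulas that use only $\leftrightarrow$ and $\Box$.

## 5 Conclusion and Further Research

Together with [HSS10], our results classify satisfiability and validity for K, KD, T, S4, and S5, for every finite Boolean base and any number of modalities. The linear fragments are tractable over serial frames, but over reflexive frames they are as hard as the full logic. Among the cases left open in [HSS10], the conjectured polynomial bound holds for formulas of uni-modal S5. In every other case it would imply P = NP or P = PSPACE.

We have not treated K4, for which our use of reflexivity would have to be replaced. Our reduction for S4 uses an unbounded number of variables, and we do not know whether a fixed number suffices. It would also be interesting to apply the method of disjoint levels to the exclusive-or fragments of temporal and hybrid logic.
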